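\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,bm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\real}{\mathbb{R}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\UI}{\mathcal{UI}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Free infinite divisibility and free selfdecomposability for all Pearson distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which Pearson distributions are freely infinitely divisible and which are freely selfdecomposable. All Student t-distributions and their skew versions (Pearson type IV) have both properties. For beta, beta prime and gamma distributions the answer depends only on the exponents at the endpoints of the support. The negative results come from a general dichotomy: within distance $r$ of an edge of its support, a freely infinitely divisible law has mass either at least of order $r^{1/2}$ or at most of order $r^{3/2}$. This settles the remaining conjectures and the problem in Hasebe's 2014 paper on beta distributions.
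\end{abstract}

\section{Introduction}
\subsection{Pearson distributions}
A \emph{Pearson distribution} is an image under an invertible affine map of the Gaussian or of one of the following laws:
\begin{align*}
\bm{\beta}_{p,q}(dx)&:=\frac{x^{p-1}(1-x)^{q-1}}{B(p,q)}\,1_{(0,1)}(x)\,dx, && p,q>0,\\
\bm{\beta}'_{p,q}(dx)&:=\frac{x^{p-1}(1+x)^{-p-q}}{B(p,q)}\,1_{(0,\infty)}(x)\,dx, && p,q>0,\\
\bm{\gamma}_p(dx)&:=\frac{x^{p-1}e^{-x}}{\Gamma(p)}\,1_{(0,\infty)}(x)\,dx, && p>0,\\
\bm{\gamma}^{-1}_p(dx)&:=\frac{x^{-p-1}e^{-1/x}}{\Gamma(p)}\,1_{(0,\infty)}(x)\,dx, && p>0,\\
\mathbf{t}_{q,\nu}(dx)&:=c_{q,\nu}\,\frac{e^{\nu\arctan x}}{(1+x^2)^{q}}\,dx, && q>\tfrac12,\ \nu\in\real.
\end{align*}
These are the \emph{beta}, \emph{beta prime}, \emph{gamma}, \emph{inverse gamma} and \emph{Pearson type IV} distributions; $c_{q,\nu}$ is a normalizing constant. Up to scaling, $\mathbf{t}_q:=\mathbf{t}_{q,0}$ is the \emph{Student t-distribution} with $2q-1$ degrees of freedom. Writing $D_a\mu$ for the image of $\mu$ under $x\mapsto ax$, we have the weak limits
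\begin{equation}\label{limits}
\bm{\gamma}_p=\lim_{q\to\infty}D_q\bm{\beta}_{p,q},\qquad \bm{\gamma}_p^{-1}=\lim_{q\to\infty}D_{1/q}\bm{\beta}'_{q,p}.
\end{equation}

\subsection{Free infinite divisibility and free selfdecomposability}
Let $\boxplus$ be free additive convolution. A probability measure $\mu$ on $\real$ is \emph{freely infinitely divisible} (FID) if it has a $\boxplus$-convolution root of every order. It is \emph{freely selfdecomposable} (FSD) if for every $\lambda\in(0,1)$ there is a probability measure $\rho_\lambda$ with $\mu=D_\lambda\mu\boxplus\rho_\lambda$. Every FSD law is FID \cite{BNT02}.

The Pearson family contains several basic laws of free probability. Up to affine maps, $\bm{\beta}_{3/2,3/2}$ is the semicircle law and $\bm{\beta}'_{3/2,1/2}$ is the positive free $1/2$-stable law. These two and the Cauchy law $\mathbf{t}_1$ are FSD, while the free Poisson law $\bm{\beta}_{1/2,3/2}$ is FID but not FSD. For most other members the Voiculescu transform is not explicit, and both properties are harder to decide. The Gaussian was shown to be FID by Belinschi, Bo\.zejko, Lehner and Speicher \cite{BBLS11}, and to be FSD by Hasebe, Sakuma and Thorbj{\o}rnsen \cite{HST19}. Hasebe and Sakuma \cite{HS17} showed that $\mathbf{t}_2$ is FSD.

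\subsection{Main results}
The closest earlier work is that of Hasebe \cite{H14}, who proved the following.
\begin{itemize}
\item $\bm{\beta}_{p,q}$ is FID if $p,q\geq\frac32$, and also if $\min\{p,q\}\leq\frac12$ and $p+q\geq2$. It is not FID if $p,q\leq1$.
\item $\bm{\beta}'_{p,q}$ and $\bm{\gamma}_p$ are FID if $p\notin(\frac12,\frac32)$, and $\bm{\gamma}_p^{-1}$ is always FID.
\item None of $\bm{\beta}_{p,q}$, $\bm{\beta}_{q,p}$, $\bm{\beta}'_{p,q}$, $\bm{\gamma}_p$ is FID if $p$ lies in
\[
\mathcal{I}:=\bigcup_{n\geq1}\left(\frac{2n-1}{2n},\frac{2n}{2n+1}\right)\cup\bigcup_{n\geq1}\left(\frac{2n+2}{2n+1},\frac{2n+1}{2n}\right).
\]
\item $\mathbf{t}_q$ is FID if $q\in(\frac12,2]\cup\bigcup_{n\geq1}[2n+\frac14,2n+2]$.
\end{itemize}
He conjectured that $\mathcal{I}$ can be replaced by $(\frac12,\frac32)$, that $\bm{\beta}_{p,q}$ is FID whenever $p\leq\frac12$ and $q\geq\frac32$, and that every $\mathbf{t}_q$ lies in the subclass $\UI$ of FID laws recalled in Section \ref{sec2} \cite[Conjectures 5.6 and 6.7]{H14}. The second conjecture follows from his later paper \cite{H16}. Towards the first, Yu \cite{Y26} recently used Hankel determinants of free cumulants to exclude further open sets of beta parameters and to settle the line $p=\frac12$.

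We complete the classification and extend it to the whole Pearson family.

\begin{thm}\label{thmFID}
\begin{enumerate}[\rm(1)]
\item $\bm{\beta}_{p,q}$ is FID if and only if $p,q\notin(\frac12,\frac32)$ and $\max\{p,q\}\geq\frac32$.
\item $\bm{\beta}'_{p,q}$ and $\bm{\gamma}_p$ are FID if and only if $p\notin(\frac12,\frac32)$.
\item $\mathbf{t}_{q,\nu}$ is FID for all $q>\frac12$ and $\nu\in\real$. In particular, every Student t-distribution is FID.
\end{enumerate}
All the FID distributions in this list belong to $\UI$.
\end{thm}

The ``if'' parts of (1) and (2) are due to Hasebe \cite{H14,H16}. Our contribution is their converse, together with (3). Most of these laws turn out to have the stronger property as well.

\begin{thm}\label{thmFSD}
\begin{enumerate}[\rm(1)]
\item $\bm{\beta}_{p,q}$ is FSD if and only if $p,q\geq\frac32$.
\item $\bm{\beta}'_{p,q}$ and $\bm{\gamma}_p$ are FSD if and only if $p\geq\frac32$.
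\item $\mathbf{t}_{q,\nu}$ and $\bm{\gamma}^{-1}_p$ are FSD for all values of the parameters.
\end{enumerate}
\end{thm}

The exclusion of $(\frac12,\frac32)$ is not special to Pearson distributions. It follows from the next theorem, which needs no regularity assumption on the measure.

\begin{thm}\label{thmedge}
Let $\mu$ be FID, and suppose that $\mu((x_0-\delta,x_0))=0$ for some $x_0\in\real$ and $\delta>0$. Then there are $C,r_0>0$ such that one of the following holds:
\begin{enumerate}[\rm(a)]
\item $\mu([x_0,x_0+r])\geq C^{-1}r^{1/2}$ for all $0<r<r_0$;
\item $\mu([x_0,x_0+r])\leq Cr^{3/2}$ for all $0<r<r_0$.
\end{enumerate}
If $\mu$ is FSD and is not a Dirac measure, then {\rm(b)} holds.
\end{thm}

By reflection the same holds at right edges. The two edges of $\bm{\beta}_{1/2,3/2}$ show that both exponents are optimal. Hasebe's local criterion \cite[Theorem 5.1]{H14} excludes densities that are analytic perturbations of $(x-x_0)_+^{\alpha-1}$ with $\alpha\in\mathcal{I}$, and \cite[Problem 5.7]{H14} asks whether it extends to all $\alpha\in(\frac12,\frac32)$. Theorem \ref{thmedge} answers this affirmatively and removes the analyticity.

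To summarize, say that a finite endpoint $x_0$ of the support of a Pearson distribution has \emph{exponent} $\alpha$ if the density is asymptotic to a positive multiple of $|x-x_0|^{\alpha-1}$ there. The endpoint of an inverse gamma law is given exponent $\infty$. Together with the known Gaussian case, Theorems \ref{thmFID} and \ref{thmFSD} take the following form.

\begin{cor}
A Pearson distribution is FSD if and only if every finite endpoint has exponent at least $\frac32$. It is FID but not FSD if and only if one endpoint has exponent at most $\frac12$ and the other endpoint, if finite, has exponent at least $\frac32$.
\end{cor}

Section \ref{sec2} collects the tools, and Section \ref{sec3} derives a differential equation for the Cauchy transforms. Section \ref{sec4} proves Theorem \ref{thmedge} and parts (1), (2) of Theorem \ref{thmFID}. Section \ref{sec5} treats $\mathbf{t}_{q,\nu}$, and Section \ref{sec6} proves Theorem \ref{thmFSD}.

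\section{Free infinite divisibility}\label{sec2}
\subsection{Preliminaries}
\textbf{1.\ Analytic transforms.} We write $\comp^+$ and $\comp^-$ for the open upper and lower half-planes. For a probability measure $\mu$ on $\real$, put
\[
G_\mu(z):=\int_\real\frac{\mu(dx)}{z-x}\quad(z\notin\operatorname{supp}\mu),\qquad F_\mu:=\frac1{G_\mu}.
\]
Then $G_\mu(\comp^\pm)\subset\comp^\mp$ and $\im F_\mu(z)\geq\im z$ on $\comp^+$. On a truncated cone $\{u:|\re u|<\im u,\ \im u>M\}$, the map $F_\mu$ has a right inverse $F_\mu^{-1}$ with values in $\comp^+$ and $F_\mu^{-1}(u)\sim u$ at infinity \cite{BV93}. The \emph{Voiculescu transform} is $\phi_\mu(u):=F_\mu^{-1}(u)-u$. We drop the subscript $\mu$ when the measure is clear.

A \emph{Pick function} is an analytic map $g:\comp^+\to\comp^+\cup\real$. By the Nevanlinna representation,
\begin{equation}\label{pick}
\im g(u)\geq\Big(\lim_{y\to\infty}\frac{g(iy)}{iy}\Big)\im u,\qquad u\in\comp^+.
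\end{equation}

\medskip
\noindent\textbf{2.\ The classes FID, FSD and $\UI$.}

\begin{thm}[\cite{BV93}]\label{thmBV}
A probability measure $\mu$ is FID if and only if $-\phi_\mu$ extends to a Pick function. In that case there are $b\in\real$ and a finite measure $\sigma$ on $\real$ such that
\begin{equation}\label{LK}
\phi_\mu(u)=b+\int_\real\frac{1+tu}{u-t}\,\sigma(dt),\qquad u\in\comp^+,
\end{equation}
and $\sigma=0$ exactly when $\mu$ is a Dirac measure.
\end{thm}

\begin{thm}[{\cite[Theorem 2.7]{HST19}}]\label{thmHST}
An FID measure $\mu$ is FSD if and only if
\[
\Psi(u):=\phi_\mu(u)-u\phi_\mu'(u)
\]
satisfies $\im\Psi(u)\leq0$ for all $u\in\comp^+$.
\end{thm}

In \cite{HST19} this is stated for the derivative of $w\mapsto w\phi_\mu(1/w)$, which equals $\Psi(1/w)$.

The class $\UI$ consists of the measures for which $F_\mu^{-1}$ extends to a univalent map on $\comp^+$. It is weakly closed and consists of FID measures \cite{AH13}. The FID class is weakly closed too, and weak convergence of FID measures implies locally uniform convergence of their Voiculescu transforms on $\comp^+$ \cite[Theorem 3.8]{BNT02}. Hence the FSD class is weakly closed by Theorem \ref{thmHST}. All three classes are invariant under invertible affine maps.

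We use the following results of Hasebe.

\begin{thm}\label{thmH}
\begin{enumerate}[\rm(1)]
\item {\rm\cite[Theorem 4.4]{H14}} $\bm{\beta}_{p,q}\in\UI$ if $p,q\geq\frac32$, or if $\min\{p,q\}\leq\frac12$ and $p+q\geq2$.
\item {\rm\cite[Theorem 3.4 with $r=1$]{H16}} $\bm{\beta}_{p,q}\in\UI$ if $p\leq\frac12$, $q\geq\frac32$ and $p+q\leq2$.
\item {\rm\cite[Theorem 4.7]{H14}} $\bm{\beta}'_{p,q}\in\UI$ if $p\notin(\frac12,\frac32)$.
\end{enumerate}
\end{thm}

\subsection{The inverse map over a gap of the support}
Let $\mu$ be FID, with $b$ and $\sigma$ as in \eqref{LK}. For $u\in\comp$ put
\[
E(u):=\int_\real\frac{1+t^2}{|u-t|^2}\,\sigma(dt)\in[0,\infty].
\]
This is finite off the real line. Whenever $E(u)<\infty$, the integral in \eqref{LK} converges absolutely, and we use it to define $\phi(u)$ and
\[
H(u):=u+\phi(u).
\]
By the identity theorem, $H(F(z))=z$ on $\comp^+$. Since $\frac{1+tu}{u-t}=t+\frac{1+t^2}{u-t}$, we have $\im\phi(u)=-E(u)\im u$ on $\comp^+$, and
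\begin{equation}\label{diff}
H(u)-H(v)=(u-v)\left(1-\int_\real\frac{1+t^2}{(t-u)(t-v)}\,\sigma(dt)\right)\quad\text{if }E(u),E(v)<\infty.
\end{equation}

The next lemma belongs to the standard description of FID laws through the function $E$ (see \cite{BWZ18}). We include its short proof.

\begin{lem}\label{lemgap}
Let $\mu$ be FID, and let $J$ be an open interval such that $\mu(J)=0$ and $G$ has no zero in $J$.
\begin{enumerate}[\rm(1)]
\item $F$ is strictly increasing on $J$, $\sigma(F(J))=0$, and $H(F(x))=x$ for $x\in J$.
\item On $F(J)$ the derivative $H'=1-E$ is positive and concave.
\item On the closure of $F(J)$ in $\real$, we have $E\leq1$ and $H$ is continuous. In particular, $\sigma$ gives no mass to this closure.
\end{enumerate}
\end{lem}

\begin{proof}
On $J$ we have $G'<0$, hence $F'>0$. For $x\in J$, the local inverse of $F$ near $F(x)$ is analytic, is real on the real axis and has positive derivative there. It therefore sends nearby points of $\comp^+$ into $\comp^+$, and so agrees with $H$ at those points. Thus $\phi$ continues analytically across $F(J)$ with real values, and Stieltjes inversion gives $\sigma(F(J))=0$. The continuation is then given by \eqref{LK}. This proves (1) and shows that $H'=1-E>0$ on $F(J)$.

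For each $t\notin F(J)$, the function $u\mapsto(u-t)^{-2}$ is convex on $F(J)$. This proves (2).

Fatou's lemma gives $E\leq1$ at a finite endpoint of $F(J)$, so $\sigma$ has no atom there. By \eqref{diff} and the Cauchy--Schwarz inequality, $|H(u)-H(v)|\leq2|u-v|$ on the closure of $F(J)$.
\end{proof}

\section{Cauchy transforms of Pearson distributions}\label{sec3}
On the interior $I$ of its support, the density $f$ of each of $\bm{\beta}_{p,q}$, $\bm{\beta}'_{p,q}$ and $\mathbf{t}_{q,\nu}$ satisfies
\[
Q(x)f'(x)=L(x)f(x),\qquad L(x)=\ell-mx.
\]
Here $Q$ is a quadratic polynomial with leading coefficient $\kappa$, and the data are as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
 & I & Q(x) & \kappa & \ell & m & c:=m-\kappa\\ \hline
\bm{\beta}_{p,q} & (0,1) & x(1-x) & -1 & p-1 & p+q-2 & p+q-1\\
\bm{\beta}'_{p,q} & (0,\infty) & x(1+x) & 1 & p-1 & q+1 & q\\
\mathbf{t}_{q,\nu} & \real & 1+x^2 & 1 & \nu & 2q & 2q-1
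\end{array}
\]
For $\bm{\beta}_{p,q}$, $\bm{\beta}'_{p,q}$ and $\mathbf{t}_q$, the following equation appears in \cite[Lemmas 4.2 and 6.2]{H14}.

\begin{lem}\label{lemode}
For each of these distributions,
\begin{equation}\label{ode}
Q(z)G'(z)=L(z)G(z)+c,\qquad z\in\comp\setminus\overline{I}.
\end{equation}
\end{lem}

\begin{proof}
The function $x\mapsto Q(x)f(x)/(z-x)$ tends to $0$ at both ends of $I$. Integrating its derivative gives
\[
\int_I\frac{Q'(x)+L(x)}{z-x}f(x)\,dx+\int_I\frac{Q(x)}{(z-x)^2}f(x)\,dx=0.
\]
Now substitute
\begin{align*}
Q'(x)+L(x)&=Q'(z)+L(z)+(m-2\kappa)(z-x),\\
Q(x)&=Q(z)-Q'(z)(z-x)+\kappa(z-x)^2.
\end{align*}
The result is $L(z)G(z)-Q(z)G'(z)+m-\kappa=0$.
\end{proof}

\section{A criterion for non free infinite divisibility}\label{sec4}
\subsection{The dichotomy at an edge}
Biane \cite{B97} showed that the density of a free convolution with a semicircle law is $O(|x-x_0|^{1/3})$ near a zero $x_0$. Bercovici, Wang and Zhong \cite{BWZ20} extended this to arbitrary nondegenerate FID laws in place of the semicircle. When there is a gap on one side of $x_0$, the concavity in Lemma \ref{lemgap} leads to the exponent $\frac12$, and it also applies when the density is unbounded.

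\begin{proof}[Proof of Theorem \ref{thmedge}]
We may assume $x_0=0$. Put $M(r):=\mu([0,r])$. Since $G$ is strictly decreasing on $J:=(-\delta,0)$, we can decrease $\delta$ so that $G$ has no zero in $J$. Then Lemma \ref{lemgap} applies. Write $F(J)=(v_1,v)$.

\emph{Step 1: A square root bound for $F$.} A positive concave function on a half-line $(v_1,\infty)$ is nondecreasing. So $v=\infty$ would make $H$ unbounded above on $F(J)$, whereas $H(F(J))=J$. Hence $v$ is finite and $H(v)=0$.

The function $g(s):=H'(v-s)$ is positive and concave for $0<s<v-v_1$, and therefore $g(s)/s$ is nonincreasing. For $0<r<\delta$ put
\[
s(r):=v-F(-r),
\]
which is positive and increasing in $r$. Since $r=H(v)-H(v-s(r))$, we get
\[
\frac{r}{s(r)^2}=\int_0^1\frac{g(\theta s(r))}{s(r)}\,d\theta.
\]
The right side is nonincreasing in $r$. Thus
\begin{equation}\label{mono}
\frac{s(r)}{\sqrt r}\ \text{ is nondecreasing on }(0,\delta).
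\end{equation}
In particular $s(r)=O(\sqrt r)$ as $r\searrow0$.

\emph{Step 2: If $v\neq0$, then {\rm(b)} holds.} In this case $G(-r)\to1/v$ as $r\searrow0$. By monotone convergence, $\mu(\{0\})=0$, the function $1/t$ is $\mu$-integrable, and $1/v=-\int t^{-1}\mu(dt)$. For $0<r<\delta$ we have $t(t+r)>0$ for $\mu$-almost every $t$, and so
\[
\frac{M(r)}{2r}\leq\int_\real\frac{r}{t(t+r)}\,\mu(dt)=G(-r)-\frac1v=\frac{s(r)}{vF(-r)}=O(\sqrt r).
\]
This is (b).

\emph{Step 3: If $v=0$, then {\rm(a)} holds.} Now
\[
S(r):=\int_\real\frac{\mu(dt)}{t+r}=-G(-r)=\frac1{s(r)}.
\]
By \eqref{mono}, for $0<r<\delta/32$ we have $S(16r)\leq S(r)/4$ and $S(r)\geq C_1r^{-1/2}$ with some $C_1>0$. Hence
\[
\frac{C_1}{2\sqrt r}\leq S(r)-2S(16r)=\int_\real\left(\frac1{t+r}-\frac2{t+16r}\right)\mu(dt).
\]
The integrand is negative for $t>14r$, at most $1/r$ for $0\leq t\leq14r$, and at most $4/\delta$ for $t\leq-\delta$. It follows that
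\[
M(14r)\geq\frac{C_1}{2}\sqrt r-\frac{4r}{\delta},
\]
which gives (a).

\emph{Step 4: The FSD case.} Suppose that $\mu$ is FSD and $v=0$. By Lemma \ref{lemgap}(3), $E(0)\leq1$. Fix $u\in\comp^+$. For $\lambda>0$ we have $E(\lambda u)=-\im\phi(\lambda u)/(\lambda\im u)$, so Theorem \ref{thmHST} gives
\[
\frac{d}{d\lambda}E(\lambda u)=\frac{\im\Psi(\lambda u)}{\lambda^2\im u}\leq0.
\]
Since $|\lambda u-t|\geq|t|\sin(\arg u)$, dominated convergence yields $E(\lambda u)\to E(0)$ as $\lambda\searrow0$. Therefore $E(u)\leq1$, that is, $0\leq-\im\phi(u)\leq\im u$ on all of $\comp^+$. By Stieltjes inversion $\sigma=0$, so $\mu$ is a Dirac measure. For any other FSD law we thus have $v\neq0$, and Step 2 applies.
\end{proof}

\begin{cor}\label{corlocal}
Suppose that $\mu((x_0-\delta,x_0))=0$ and that $\mu([x_0,x_0+r])=r^{\alpha+o(1)}$ as $r\searrow0$. If $\frac12<\alpha<\frac32$, then $\mu$ is not FID. If $0<\alpha<\frac32$, then $\mu$ is not FSD.
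\end{cor}

\begin{proof}
Alternative (a) forces $\alpha\leq\frac12$, and alternative (b) forces $\alpha\geq\frac32$.
\end{proof}

\begin{exa}
The half-normal and half-Cauchy laws are not FID, and neither is any Pareto law; in these cases $\alpha=1$. A Weibull law with shape parameter in $(\frac12,\frac32)$ is not FID either.
\end{exa}

\subsection{Beta, beta prime and gamma distributions}
\begin{proof}[Proof of Theorem \ref{thmFID}{\rm(1)} and {\rm(2)}]
Each of $\bm{\beta}_{p,q}$, $\bm{\beta}'_{p,q}$, $\bm{\gamma}_p$ satisfies the hypothesis of Corollary \ref{corlocal} with $x_0=0$ and $\alpha=p$. So none of them is FID when $p\in(\frac12,\frac32)$. The reflection $x\mapsto1-x$ interchanges $\bm{\beta}_{p,q}$ and $\bm{\beta}_{q,p}$, so it also excludes $q\in(\frac12,\frac32)$ for beta distributions.

The case $p,q\leq\frac12$ is excluded by \cite[Proposition 5.5]{H14}. It also follows from Lemma \ref{lemgap}: here $F(x)\to0$ both as $x\nearrow0$ and as $x\searrow1$, which would give $H(0)=0$ and $H(0)=1$.

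For all remaining parameters, $\bm{\beta}_{p,q}$ and $\bm{\beta}'_{p,q}$ belong to $\UI$ by Theorem \ref{thmH} and reflection. By \eqref{limits}, so does $\bm{\gamma}_p$.
\end{proof}

\section{Free infinite divisibility for Student t- and Pearson type IV distributions}\label{sec5}
We follow the strategy of \cite{BBLS11} and \cite[Section 2.2]{H14}. One continues $G$ to a domain whose boundary values avoid $\comp^-$, and rules out critical points with the differential equation. The domains used for $\mathbf{t}_q$ in \cite{H14} have straight sides, and this causes the restrictions on $q$ there. We use instead the domain on which the argument of the continued density lies in $(-\frac\pi2,\frac\pi2)$. It spirals around $-i$ when $\nu\neq0$.

Throughout this section $\mu=\mathbf{t}_{q,\nu}$, with density $f$, where $q>\frac12$ and $\nu\in\real$.

\subsection{Analytic continuation of the Cauchy transform}
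The density extends analytically to the strip $|\im z|<1$, and $f(z)=O((1+|z|)^{-2q})$ for $|\im z|\leq\frac12$. Moving the contour gives
\[
G(z)=\int_{\real-i/2}\frac{f(\zeta)}{z-\zeta}\,d\zeta,\qquad z\in\comp^+.
\]
The right side is analytic for $\im z>-\frac12$. By the residue theorem it equals $G(z)-2\pi if(z)$ for $-\frac12<\im z<0$. On $\real$ its imaginary part is $-\pi f<0$. By dominated convergence it tends to $0$ as $z\to\infty$ in $\comp^+\cup\real$. Taking conjugates, we also have $G(z)\to0$ as $z\to\infty$ in $\comp^-$.

To continue further, put $z=\tan\xi$. The map $\tan$ sends $\comp^-$ onto $\comp^-\setminus\{-i\}$, and two points have the same image exactly when they differ by an element of $\pi\mathbb{Z}$. For $\xi\in\comp^-$ we have $|e^{-2i\xi}|<1$, so we may define
\[
h(\xi):=\log c_{q,\nu}+\nu\xi+2q\left(i\xi-\log2+\log(1+e^{-2i\xi})\right)
\]
with the principal logarithm. The bracket is a branch of $\log\cos\xi$. The function $h$ extends analytically across $(-\frac\pi2,\frac\pi2)$, where it takes the real values $\log f(\tan\xi)$. Moreover,
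\begin{equation}\label{hprop}
h'(\xi)=\nu-2q\tan\xi,\qquad\im h(\xi+\pi)=\im h(\xi)+2\pi q.
\end{equation}
Define
\[
\mathcal{S}:=\left\{\xi\in\comp^-:|\im h(\xi)|<\frac\pi2\right\},\qquad\Delta:=\tan(\mathcal{S}),\qquad\mathcal{D}:=\comp^+\cup\real\cup\Delta.
\]
Since $2\pi q>\pi$, \eqref{hprop} shows that $\tan$ is injective on $\mathcal{S}$. Hence
\[
f_*(\tan\xi):=e^{h(\xi)},\qquad\xi\in\mathcal{S},
\]
defines an analytic function $f_*$ on the open set $\Delta$. Because $h$ is real on $(-\frac\pi2,\frac\pi2)$, every real point has a lower half-neighborhood which is contained in $\Delta$ and on which $f_*=f$.

Thus $\mathcal{D}$ is open, and $G|_{\comp^+}$ extends to an analytic function $\widehat G$ on $\mathcal{D}$ with
\begin{equation}\label{cont}
\widehat G(z)=G(z)-2\pi if_*(z),\qquad z\in\Delta.
\end{equation}
By \eqref{hprop}, $(1+z^2)f_*'(z)=(\nu-2qz)f_*(z)$. Together with Lemma \ref{lemode}, this gives
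\begin{equation}\label{odeIV}
(1+z^2)\widehat G'(z)=(\nu-2qz)\widehat G(z)+2q-1,\qquad z\in\mathcal{D}.
\end{equation}

\subsection{The inverse map}
Let $\Omega:=\{z\in\mathcal{D}:\widehat G(z)\in\comp^-\}$. This open set contains $\comp^+\cup\real$.

\begin{lem}\label{lemcrit}
$\widehat G'$ has no zero in $\Omega$.
\end{lem}

\begin{proof}
Let $z\in\Omega$ with $\im z\leq0$. By \eqref{odeIV},
\[
\im\frac{(1+z^2)\widehat G'(z)}{\widehat G(z)}=-2q\im z+(2q-1)\im\frac1{\widehat G(z)}>0,
\]
so $\widehat G'(z)\neq0$.

Now let $z\in\comp^+$ and put $x_*:=\nu/(2q)$. Integration by parts and $\int f'=0$ give
\[
(z-x_*)G'(z)=\int_\real\frac{(x-x_*)f'(x)}{z-x}\,dx.
\]
Since $(x-x_*)f'(x)<0$ for $x\neq x_*$, the right side has positive imaginary part.
\end{proof}

\begin{lem}\label{lemproper}
The map $\widehat G:\Omega\to\comp^-$ is proper.
\end{lem}

\begin{proof}
Let $z_n\in\Omega$ and $\widehat G(z_n)\to w\in\comp^-$. It suffices to find a subsequence converging in $\mathcal{D}$, because the limit then lies in $\Omega$. If infinitely many $z_n$ lie in $\comp^+\cup\real$, they are bounded since $w\neq0$, and we are done. So assume that $z_n=\tan\xi_n$ with $\xi_n\in\mathcal{S}$.

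We have
\[
\im h(\xi)=2q\re\xi+\nu\im\xi+2q\arg(1+e^{-2i\xi}),
\]
and the argument lies in $(-\frac\pi2,\frac\pi2)$. Hence
\begin{equation}\label{strip}
|2q\re\xi+\nu\im\xi|\leq\left(q+\tfrac12\right)\pi,\qquad\xi\in\mathcal{S}.
\end{equation}
Using this to eliminate $\re\xi$, we obtain, uniformly on $\mathcal{S}$,
\begin{equation}\label{reh}
\re h(\xi)=\left(2q+\frac{\nu^2}{2q}\right)|\im\xi|+2q\log|1+e^{-2i\xi}|+O(1).
\end{equation}
Suppose that $\im\xi_n\to-\infty$ along a subsequence. Then $z_n\to-i$, so $G(z_n)$ is bounded, while $|f_*(z_n)|\to\infty$ by \eqref{reh}. By \eqref{cont}, this contradicts $\widehat G(z_n)\to w$.

Hence $\im\xi_n$ is bounded, and so is $\re\xi_n$ by \eqref{strip}. Passing to a subsequence, $\xi_n\to\xi_\infty\in\comp^-\cup\real$. There are three cases.
\begin{enumerate}[\rm(i)]
\item $\xi_\infty\in\frac\pi2+\pi\mathbb{Z}$. Then $z_n\to\infty$, so $G(z_n)\to0$. Also $f_*(z_n)\to0$ by \eqref{reh}. This gives $w=0$, which is impossible.
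\item $\xi_\infty$ is any other real number. Then $z_n\to\tan\xi_\infty\in\real\subset\mathcal{D}$.
\item $\xi_\infty\in\comp^-$. Then $|\im h(\xi_\infty)|\leq\frac\pi2$, and \eqref{cont} gives
\[
0>\im w=\im G(\tan\xi_\infty)-2\pi\re e^{h(\xi_\infty)}.
\]
Since $G(\comp^-)\subset\comp^+$, we must have $\re e^{h(\xi_\infty)}>0$. So $\xi_\infty\in\mathcal{S}$, and $z_n$ converges to a point of $\Delta$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFID}{\rm(3)}]
Let $\Omega_0$ be the connected component of $\Omega$ containing $\comp^+$. It is open and closed in $\Omega$. By Lemmas \ref{lemcrit} and \ref{lemproper}, $\widehat G:\Omega_0\to\comp^-$ is a proper local homeomorphism, hence a covering map. As $\comp^-$ is simply connected, this map is biholomorphic. Therefore
\[
u\mapsto\big(\widehat G|_{\Omega_0}\big)^{-1}(1/u)
\]
is univalent on $\comp^+$. It extends $F_\mu^{-1}$, because $F_\mu^{-1}$ takes its values in $\comp^+\subset\Omega_0$. Thus $\mathbf{t}_{q,\nu}\in\UI$, and in particular $\mathbf{t}_{q,\nu}$ is FID.
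\end{proof}

\section{Free selfdecomposability}\label{sec6}
In Lemma \ref{lemroots} and Proposition \ref{propFSD}, $\mu$ is one of
\begin{equation}\label{list}
\bm{\beta}_{p,q}\ \ (p,q\geq\tfrac32),\qquad\bm{\beta}'_{p,q}\ \ (p\geq\tfrac32,\ q>0),\qquad\mathbf{t}_{q,\nu}\ \ (q>\tfrac12,\ \nu\in\real).
\end{equation}
By Theorem \ref{thmFID}, $\mu$ is FID, so $\sigma$, $E$ and $H$ are defined, and $\sigma\neq0$. In the notation of Section \ref{sec3}, both $m$ and $c$ are positive. Introduce the increasing affine function
\[
a(u):=\frac{cu+\ell}{m}.
\]
In terms of $F$, equation \eqref{ode} reads
\begin{equation}\label{odeF}
Q(z)F'(z)=-mF(z)\big(a(F(z))-z\big).
\end{equation}
Put $z=H(u)$ for $u\in F(\comp^+)$ and use $F'(z)H'(u)=1$. By the identity theorem,
\begin{equation}\label{odeH}
Q(H(u))=-m\,uH'(u)\big(a(u)-H(u)\big),\qquad u\in\comp^+.
\end{equation}

The main point is that $a-H$ vanishes at both zeros of $Q\circ a$, so that the quotient is a Pick function. Such factorizations are familiar from the theory of generalized Nevanlinna functions. We verify this one directly.

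\begin{lem}\label{lemroots}
Let $u_1\neq u_2$ be the zeros of the quadratic polynomial $Q\circ a$. Then $E(u_j)<\infty$ and $H(u_j)=a(u_j)$ for $j=1,2$. Moreover, $Q(a(t))>0$ for $\sigma$-almost every $t$.
\end{lem}

\begin{proof}
Let $X$ be a random variable with law $\mu$.

\textbf{Case $\bm{\beta}_{p,q}$.} We have $\mathbb{E}[X^{-1}]=c/(p-1)$ and $\mathbb{E}[(1-X)^{-1}]=c/(q-1)$. So $F$ maps $(-\infty,0)$ onto $(-\infty,u_1)$ and $(1,\infty)$ onto $(u_2,\infty)$, where
\[
u_1=-\frac{p-1}{c},\qquad u_2=\frac{q-1}{c}.
\]
These points satisfy $a(u_1)=0$ and $a(u_2)=1$. By Lemma \ref{lemgap}, $E(u_j)\leq1$, $H(u_1)=0$ and $H(u_2)=1$. The same lemma shows that $\sigma$ is concentrated on $(u_1,u_2)$, where $0<a<1$.

\textbf{Case $\bm{\beta}'_{p,q}$.} We have $\mathbb{E}[X^{-1}]=q/(p-1)$ and $\mathbb{E}[(1+X)^{-1}]=q/(p+q)$. So $F$ maps $(-\infty,0)$ onto $(-\infty,u_1)$ and $F(-1)=u_2$, where
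\[
u_1=-\frac{p-1}{q},\qquad u_2=-\frac{p+q}{q}.
\]
These points satisfy $a(u_1)=0$ and $a(u_2)=-1$. By Lemma \ref{lemgap}, $E(u_j)\leq1$, $H(u_1)=0$ and $H(u_2)=-1$. Also $\sigma$ is concentrated on $(u_1,\infty)$, where $a>0$.

\textbf{Case $\mathbf{t}_{q,\nu}$.} Put $u_1:=F(i)\in\comp^+$, so that $H(u_1)=i$. Taking $z=i$ in \eqref{odeF} gives $a(u_1)=i$. By conjugation, $u_2:=\overline{u_1}$ satisfies $H(u_2)=a(u_2)=-i$. Finally, $E$ is finite off $\real$ and $Q$ is positive on $\real$.
\end{proof}

\begin{prop}\label{propFSD}
Every distribution in \eqref{list} is FSD.
\end{prop}

\begin{proof}
\emph{Step 1: Factorization.} Put $P:=a-H$, and let $u\in\comp^+\setminus\{u_1,u_2\}$. Since $P(u_j)=0$, formula \eqref{diff} gives
\[
\frac{P(u)}{u-u_j}=\frac cm-1+\int_\real\frac{1+t^2}{(t-u)(t-u_j)}\,\sigma(dt),\qquad j=1,2.
\]
Subtracting these two identities and dividing by $u_1-u_2$, we get
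\[
\frac{P(u)}{(u-u_1)(u-u_2)}=\int_\real\frac{1+t^2}{(t-u)(t-u_1)(t-u_2)}\,\sigma(dt).
\]
Now $Q(a(u))=\kappa(c/m)^2(u-u_1)(u-u_2)$. Hence
\begin{equation}\label{factor}
\frac{P(u)}{Q(a(u))}=N(u):=\int_\real\frac1{t-u}\cdot\frac{1+t^2}{Q(a(t))}\,\sigma(dt).
\end{equation}
By Lemma \ref{lemroots} and the Cauchy--Schwarz inequality, $\frac{1+t^2}{Q(a(t))}\sigma(dt)$ is a finite, nonzero, positive measure. So $N$ maps $\comp^+$ into $\comp^+$. In particular $P(u)\neq0$.

\emph{Step 2: A formula for $\Psi$.} We have $\Psi=\phi-u\phi'=H-uH'$. Since $Q$ is quadratic,
\[
Q(H)=Q(a)-P\cdot\big(\kappa(H+a)+Q'(0)\big).
\]
Using \eqref{odeH}, \eqref{factor} and $c=m-\kappa$, we obtain
\[
\Psi=H+\frac{Q(H)}{mP}=\frac cm H+\frac1{mN}-\frac{\kappa a+Q'(0)}{m}.
\]
As $H(u)=u+\phi(u)$ and $a$ is real affine, there are $A,B\in\real$ such that
\begin{equation}\label{Psi}
Au+B-\Psi(u)=-\frac cm\phi(u)-\frac1{mN(u)}.
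\end{equation}
By continuity this holds for all $u\in\comp^+$.

\emph{Step 3: The sign of $\im\Psi$.} Both $-\phi$ and $-1/N$ are Pick functions. Hence so is the left side of \eqref{Psi}, which we call $g(u)$. Dominated convergence in \eqref{LK} shows that $\phi(iy)/y\to0$ and $\phi'(iy)\to0$ as $y\to\infty$. Therefore $g(iy)/(iy)\to A$. By \eqref{pick},
\[
A\im u-\im\Psi(u)=\im g(u)\geq A\im u,\qquad u\in\comp^+.
\]
Thus $\im\Psi\leq0$ on $\comp^+$, and Theorem \ref{thmHST} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFSD}]
The ``only if'' parts of (1) and (2) follow from Corollary \ref{corlocal} and reflection. Proposition \ref{propFSD} gives the positive statements for $\bm{\beta}_{p,q}$, $\bm{\beta}'_{p,q}$ and $\mathbf{t}_{q,\nu}$. Since the FSD class is weakly closed and invariant under dilations, \eqref{limits} gives them for $\bm{\gamma}_p$ with $p\geq\frac32$ and for every $\bm{\gamma}_p^{-1}$.
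\end{proof}

\begin{rem}
The case $\bm{\gamma}_{1/2}^{-1}$ shows that the classical positive $\frac12$-stable law is FSD. Letting $q\to\infty$ in $D_{\sqrt{2q}}\,\mathbf{t}_q$ recovers the theorem of \cite{HST19} that the Gaussian is FSD.
\end{rem}

\end{document}
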